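\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Mixing subshifts from repeated Ornstein spacers]{Mixing Subshifts of Minimal Word Complexity\\ from Repeated Ornstein Spacers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz identified superlinear word complexity as the exact threshold for measure-theoretic strong mixing in subshifts. We give short proofs of both halves of his result.

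If $f(q)/q\to\infty$, then some subshift with word complexity $p=o(f)$ carries a nonatomic probability measure which is mixing of all orders. The example is Ornstein's rank-one construction, with each pattern of spacers reused for many consecutive stages.

If $\liminf p(q)/q<\infty$, then all ergodic probability measures are partially rigid, with an explicit common constant. This comes from counting cycles in Rauzy graphs.
\end{abstract}

\maketitle

\section*{Introduction}

The word complexity $p(q)$ of a subshift counts its words of length $q$, and so distinguishes among systems of zero entropy. It is natural to ask how slowly $p$ can grow in the presence of a strongly mixing measure.

The question goes back to Ferenczi \cite{Fer95}, \cite{Fer96}, who found that quadratic growth is possible by computing the complexity of the staircase transformation, whose mixing is due to Adams \cite{Ada98}. Creutz, Pavlov and Rodock \cite{CPR23} lowered this to $o(f)$ for any $f$ with $f(q)/q$ increasing and $\sum 1/f(q)<\infty$. Creutz \cite{Cre22} then gave the complete answer, in two theorems which we reprove here. The first is:

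\begin{maintheorem}\label{A}
Let $f:\N\to\N$ satisfy $f(q)/q\to\infty$. Then there is a rank-one subshift on $\{0,1\}$ which has word complexity $p$ with $p(q)/f(q)\to0$ and which carries a nonatomic invariant probability measure that is mixing of all orders.
\end{maintheorem}

The second shows that the hypothesis on $f$ is needed. We state it with an explicit constant.

\begin{maintheorem}\label{B}
Let $X$ be a subshift and $K$ an integer with $\liminf p(q)/q<K$. Then each ergodic probability measure on $X$ is $\delta$-partially rigid with $\delta=4^{-K}/(K+1)$. In particular, no invariant probability measure on $X$ is mixing, apart from point masses.
\end{maintheorem}

The examples in \cite{Cre22} are quasi-staircases, in which every stage of the construction introduces new spacer lengths. To keep the complexity low, each stage must then use many more subcolumns than spacer lengths. Establishing mixing in that regime takes up most of \cite{Cre22}.

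Our observation is that new spacer lengths are needed only very rarely. We apply one fixed pattern of spacers for a long run of stages, then a better pattern for a longer run, and so on. The ratio $p(q)/q$ is bounded in terms of the patterns visible at length $q$, however many times they have been used. The mixing estimate at a given time involves only two consecutive stages, so it is unaffected by repetition. The two requirements are thus independent, and we are free to use the spacers for which mixing is easiest to prove. Neither an enumeration of right-special words nor ergodicity of powers is needed. One difference from \cite{Cre22} is that our patterns are found by a probabilistic argument instead of being given by a formula.

The ingredients have the following sources. The random spacers are Ornstein's \cite{Orn72}. We take them from a small range and use only ergodicity and the approximate translation invariance of their differences, as in Ryzhikov's account \cite{Ryz11}. Our recursion for correlations is the coefficient form of the Riesz product for rank-one spectral measures (see \cite{Bou93}). Lowering complexity by elevating the spacers, and leaving the last subcolumn bare, comes from \cite{CPR23}. Long runs of Chacon-like stages with constant elevation appear in \cite{Cre26}, where they yield partially mixing subshifts with small $\liminf p(q)/q$. As in \cite{Cre22}, the passage from mixing to mixing of all orders is the theorem of Kalikow and Ryzhikov.

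For Theorem \ref{B} we start, like \cite{Fer96} and \cite{Cre22}, from Rauzy graphs at the lengths singled out by Boshernitzan \cite{Bos85}. The principle that boundedly many return times obstruct mixing goes back to Katok \cite{Kat80}; see \cite{Dan16} and \cite{DMR25} for its use in proving partial rigidity. Where those arguments build towers, we only count the lengths of simple cycles and take a limit of joinings.

\section{Definitions and preliminaries}

\subsection{Symbolic dynamics}

\begin{definition}
Let $\mathcal{A}$ be a finite alphabet and $S$ the shift on $\mathcal{A}^{\Z}$, given by $(Sx)_i=x_{i+1}$. A \textbf{subshift} is a nonempty closed set $X\subseteq\mathcal{A}^{\Z}$ with $SX=X$. Its \textbf{language} $\mathcal{L}(X)$ consists of the words $x_{[i,j)}=x_i\cdots x_{j-1}$ with $x\in X$. Its \textbf{word complexity} $p(q)$ is the number of words of length $q$ in $\mathcal{L}(X)$.
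\end{definition}

We call $x$ \textbf{eventually periodic} if for some $m\geq1$ we have $x_i=x_{i+m}$ for all large $i$.

\subsection{Ergodic theory}

Let $T$ be an invertible measure-preserving transformation of a probability space $(Y,\mu)$.

\begin{definition}
$T$ is \textbf{mixing} if $\mu(T^mA\cap A')\to\mu(A)\mu(A')$ as $m\to\infty$, for all measurable $A,A'$. It is \textbf{mixing of all orders} if
\[
\mu(T^{m_1}A_1\cap\dots\cap T^{m_k}A_k)\to\mu(A_1)\cdots\mu(A_k)
\quad\text{as}\quad \min_{i\neq j}|m_i-m_j|\to\infty,
\]
for all $k$ and all measurable $A_1,\dots,A_k$.
\end{definition}

\begin{definition}
$T$ is \textbf{$\delta$-partially rigid} if there is a sequence $m_n\to\infty$ such that $\liminf\mu(A\cap T^{-m_n}A)\geq\delta\mu(A)$ for all measurable $A$.
\end{definition}

An ergodic measure with an atom is carried by a periodic orbit. Hence a mixing measure is either nonatomic or a point mass.

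\subsection{Rank-one transformations}

Given integers $r_n\geq2$ and spacer lengths $s_{n,1},\dots,s_{n,r_n-1}\geq1$, define words by $B_1=0$ and
\[
B_{n+1}=B_n1^{s_{n,1}}B_n1^{s_{n,2}}\cdots B_n1^{s_{n,r_n-1}}B_n .
\]
Let $h_n$ be the length of $B_n$. Numbering positions from $0$, the $r_n$ copies of $B_n$ in $B_{n+1}$ begin at
\[
d_{n,i}=ih_n+s_{n,1}+\dots+s_{n,i},\qquad 0\leq i<r_n .
\]
(So $r_n$ is the number of subcolumns, not the number of cuts.) Suppose that
\begin{equation}\label{finite}
\prod_{n}\frac{h_{n+1}}{r_nh_n}<\infty .
\end{equation}
Cutting and stacking (see \cite{Sil08}) then produces a \textbf{rank-one transformation}. This is an invertible ergodic transformation $T$ of a probability space $(Y,\mu)$, together with sets $I_n$ having the following properties up to null sets.
\begin{enumerate}
\item[(R1)] The \textbf{levels} $T^jI_n$, $0\leq j<h_n$, are disjoint, so that $\mu(I_n)\leq1/h_n$. Their union is the \textbf{column} $C_n$, and the columns increase to $Y$.
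\item[(R2)] $I_n=\bigsqcup_{i=0}^{r_n-1}T^{d_{n,i}}I_{n+1}$, so that $\mu(I_{n+1})=\mu(I_n)/r_n$.
\item[(R3)] The spaces $V_n$ spanned by the indicators of the levels of $C_n$ increase, and their union is dense in $L^2(\mu)$.
\end{enumerate}

\begin{theorem}[Kalikow \cite{Kal84} for order three, Ryzhikov \cite{Ryz93} in general]\label{KR}
A mixing rank-one transformation is mixing of all orders.
\end{theorem}

\subsection{Symbolic models}\label{models}

\begin{definition}
The \textbf{rank-one subshift} $X(T)$ consists of those $x\in\{0,1\}^{\Z}$ all of whose subwords occur in some $B_n$.
\end{definition}

Define $\pi:Y\to\{0,1\}^{\Z}$ by $\pi(y)_j=0$ if $T^jy\in C_1$ and $\pi(y)_j=1$ otherwise. By (R2), the levels of $C_n$, read from the bottom, spell $B_n$. So $\pi(y)_{[-M,M)}$ occurs in $B_n$ for all $y$ outside a set of measure at most $1-\mu(C_n)+2M/h_n$. Letting $n\to\infty$ shows that $\pi(y)\in X(T)$ almost surely.

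Since $\pi T=S\pi$, the measure $\nu=\pi_*\mu$ on $X(T)$ is invariant, and it is mixing of all orders if $T$ is. It is not a point mass, because $\nu\{x:x_0=0\}=\mu(C_1)$ lies strictly between $0$ and $1$.

\section{Repeated Ornstein transformations}

\subsection{Spacer patterns}

\begin{notation}
For $\phi:\Z\to\mathbb{R}$, write $\nabla\phi(a)=\phi(a+1)-\phi(a)$ and $\|\phi\|_1=\sum_a|\phi(a)|$.
\end{notation}

\begin{definition}
A \textbf{$t$-pattern} of length $\ell$ is a sequence $\xi_0,\dots,\xi_{\ell-1}$ in $\{0,\dots,t-1\}$ such that the functions
\[
D_k(a)=\frac1\ell\,\bigl|\{\,i:\ 0\leq i<\ell,\ \ 0\leq i+k<\ell,\ \ \xi_{i+k}-\xi_i=a\,\}\bigr|
\]
satisfy $\|\nabla D_k\|_1\leq3/t$ for all integers $k\neq0$.
\end{definition}

The next lemma is a form of Ornstein's. We use the bounded differences inequality \cite{McD89}: if $F$ is a function of $\ell$ independent random variables, and changing any one of them changes $F$ by at most $b$, then $\mathbb{P}(|F-\mathbb{E}F|\geq\eta)\leq2\exp(-2\eta^2/(\ell b^2))$.

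\begin{lemma}\label{patterns}
For each $t\geq1$, there are $t$-patterns of every sufficiently large length.
\end{lemma}

\begin{proof}
Choose the $\xi_i$ independently and uniformly. We have $D_k(a)=0$ unless $|k|<\ell$ and $|a|<t$. For $0<|k|<\ell$ and $|a|<t$,
\[
\mathbb{E}D_k(a)=\Bigl(1-\frac{|k|}{\ell}\Bigr)\frac{t-|a|}{t^2}.
\]
As a function of $a$ this rises to a maximum of at most $1/t$ and then falls, so $\|\nabla\mathbb{E}D_k\|_1\leq2/t$.

Changing one $\xi_i$ changes $D_k(a)$ by at most $2/\ell$, and there are fewer than $4\ell t$ pairs $(k,a)$ to consider. So the probability that $|D_k(a)-\mathbb{E}D_k(a)|\geq1/(4t^2)$ for some such pair is at most $8\ell t\exp(-\ell/(32t^4))$, which is less than $1$ for large $\ell$. For any outcome outside this event,
\[
\|\nabla D_k\|_1\leq\frac2t+2\|D_k-\mathbb{E}D_k\|_1\leq\frac2t+2\cdot2t\cdot\frac1{4t^2}=\frac3t. \qedhere
\]
\end{proof}

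For the rest of the paper, fix lengths $2\leq\ell_1<\ell_2<\cdots$ and, for each $t$, a $t$-pattern $\xi^t_0,\dots,\xi^t_{\ell_t-1}$. These choices do not depend on $f$.

\subsection{The construction}

\begin{definition}\label{def}
Let $1=c_1<c_2<\cdots$ be integers. The \textbf{repeated Ornstein transformation} with \textbf{elevations} $\{c_t\}$ is the rank-one transformation defined recursively as follows. Given $B_n$, let $t=t_n$ be the largest integer with $c_t^2\leq h_n$, and set
\[
r_n=\ell_t,\qquad s_{n,i}=c_t+t+\xi^t_i-\xi^t_{i-1}\quad(1\leq i<r_n).
\]
\end{definition}

Thus the $t$-pattern is applied over and over until the height reaches $c_{t+1}^2$. Since $h_n\geq2^{n-1}$, the sequence $t_n$ is nondecreasing and tends to infinity. With $t=t_n$ we have
\begin{equation}\label{range}
c_t<s_{n,i}<c_t+2t\leq3c_t\leq3\sqrt{h_n},
\end{equation}
and therefore
\begin{equation}\label{growth}
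h_{n+1}\leq r_nh_n\bigl(1+3h_n^{-1/2}\bigr)\leq4r_nh_n .
\end{equation}
As $\sum h_n^{-1/2}<\infty$, condition \eqref{finite} holds for every choice of elevations.

\section{Word complexity of repeated Ornstein transformations}

The point of the following bound is that its constant does not involve the elevations.

\begin{proposition}\label{complexity}
Let $T$ be a repeated Ornstein transformation and $p$ the word complexity of $X(T)$. If $q\geq2$ and $c_t\leq q<c_{t+1}$, then $p(q)\leq18\,t^2\ell_t\,q$.
\end{proposition}

\begin{proof}
Take $n$ with $h_n<q\leq h_{n+1}$. Then $c_{t_n}\leq h_n<c_{t+1}$, so $t_n\leq t$, and \eqref{growth} gives $h_{n+1}\leq4\ell_tq$.

Let $w\in\mathcal{L}(X(T))$ have length $q$. It occurs in some $B_m$ with $m>n+1$. This word consists of copies of $B_{n+1}$ separated by runs $1^s$, where each $s$ is a spacer length. Since $q\leq h_{n+1}$, the occurrence of $w$ meets at most one of these runs. So $w$ is a subword of
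\[
B_{n+1}1^sB_{n+1}
\]
for some spacer length $s$. If $s\geq q$, this remains true with $s$ replaced by $q$. If $s<q$, then by \eqref{range} we have $c_u<s<c_u+2u$ for some $u\leq t$, which leaves at most $\sum_{u\leq t}(2u-1)=t^2$ values of $s$.

All words of length $q$ therefore occur in a list of at most $t^2+1\leq2t^2$ words, each of length at most $2h_{n+1}+q\leq9\ell_tq$.
\end{proof}

\begin{theorem}\label{attain}
If $f(q)/q\to\infty$, then there is a repeated Ornstein transformation whose word complexity satisfies $p(q)/f(q)\to0$.
\end{theorem}

\begin{proof}
For $t\geq2$, choose $c_t>c_{t-1}$ so large that $f(q)\geq t^3\ell_tq$ for all $q\geq c_t$. By Proposition \ref{complexity}, $p(q)/f(q)\leq18/t$ whenever $t\geq2$ and $c_t\leq q<c_{t+1}$.
\end{proof}

\section{Mixing for repeated Ornstein transformations}

\begin{theorem}\label{mixing}
Every repeated Ornstein transformation is mixing.
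\end{theorem}

We will show that correlations at times $m$ and $m+1$ are asymptotically equal. For an ergodic transformation this is enough.

\subsection{Correlations within a column}

\begin{notation}
Fix $N$. For $n\geq N$, let $J_n\subseteq\{0,\dots,h_n-1\}$ be the set with $I_N=\bigsqcup_{j\in J_n}T^jI_n$. For $m\in\Z$, put
\[
R(m)=\mu(T^mI_N\cap I_N),\qquad
R_n(m)=\mu(I_n)\,\bigl|\{(j,j')\in J_n\times J_n:\ j'-j=m\}\bigr| .
\]
\end{notation}

\begin{lemma}\label{basic}
For $n\geq N$:
\begin{enumerate}
\item[(i)] $0\leq R_n\leq1$, and $R_n(m)=0$ if $|m|\geq h_n$;
\item[(ii)] $0\leq R(m)-R_n(m)\leq m/h_n$ if $m\geq0$;
\item[(iii)] $\displaystyle R_{n+1}(m)=\frac1{r_n}\sum_{i,i'=0}^{r_n-1}R_n\bigl(m-(d_{n,i'}-d_{n,i})\bigr)$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $R_n(m)\leq\mu(I_n)|J_n|=\mu(I_N)$, and elements of $J_n$ differ by less than $h_n$.

(ii) In the sum $R(m)=\sum_{j\in J_n}\mu(T^{j+m}I_n\cap I_N)$, a term with $j+m<h_n$ equals $\mu(I_n)$ if $j+m\in J_n$ and $0$ otherwise. These terms add up to $R_n(m)$. There are at most $m$ other terms, each at most $1/h_n$.

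(iii) By (R2), $J_{n+1}=\bigsqcup_i(J_n+d_{n,i})$ and $\mu(I_{n+1})=\mu(I_n)/r_n$. Sort the pairs counted by $R_{n+1}(m)$ according to the two translates of $J_n$ in which they lie.
\end{proof}

\subsection{The effect of one stage}

\begin{proposition}\label{onestage}
For all $n\geq N$ and $m\in\Z$, we have $|\nabla R_{n+1}(m)-\nabla R_n(m)|\leq6/t_n$.
\end{proposition}

\begin{proof}
Write $t=t_n$ and $H=h_n+c_t+t$, and let $D_k$ be the functions attached to the pattern $\xi^t$. The spacer lengths telescope, giving
\[
d_{n,i+k}-d_{n,i}=kH+\xi^t_{i+k}-\xi^t_i .
\]
In Lemma \ref{basic}(iii) the terms with $i'=i$ contribute $R_n(m)$. Grouping the others by $k=i'-i$,
\[
R_{n+1}(m)-R_n(m)=\sum_{k\neq0}\sum_aD_k(a)\,R_n(m-kH-a).
\]
Subtract this from the same identity at $m+1$, in which we replace $a$ by $a+1$:
\[
\nabla R_{n+1}(m)-\nabla R_n(m)=\sum_{k\neq0}\sum_a\nabla D_k(a)\,R_n(m-kH-a).
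\]
A nonzero term has $|a|\leq t$ and $|m-kH-a|<h_n$, hence $|m-kH|<H$. At most two integers $k$ satisfy this. Since $0\leq R_n\leq1$, each of them contributes at most $\|\nabla D_k\|_1\leq3/t$ in absolute value.
\end{proof}

\subsection{Proof of mixing}

\begin{proof}[Proof of Theorem \ref{mixing}]
Let $n\geq N$ and $h_n\leq m<h_{n+1}$. By Lemma \ref{basic}(i), $\nabla R_n(m)=0$. Two applications of Proposition \ref{onestage} then give $|\nabla R_{n+2}(m)|\leq12/t_n$. By Lemma \ref{basic}(ii),
\[
|\nabla R(m)-\nabla R_{n+2}(m)|\leq\frac{m+1}{h_{n+2}}\leq\frac{h_{n+1}}{h_{n+2}}\leq\frac1{r_{n+1}}\leq\frac1{t_n}.
\]
Hence $|\nabla R(m)|\leq13/t_n$, and so $\nabla R(m)\to0$ as $m\to\infty$.

Let $U$ be the unitary operator $\phi\mapsto\phi\circ T^{-1}$ on $L^2(\mu)$. If $\phi$ and $\psi$ are the indicators of the levels $T^jI_N$ and $T^{j'}I_N$, then
\[
\langle U^m(U\phi-\phi),\psi\rangle=\nabla R(m+j-j')\to0 .
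\]
Since $N$ was arbitrary, (R3) shows that $\langle U^m(U\phi-\phi),\psi\rangle\to0$ for all $\phi,\psi\in L^2(\mu)$. A function orthogonal to every $U\phi-\phi$ is invariant, hence constant by ergodicity. So the functions $U\phi-\phi$ are dense among those of mean zero. It follows that $\langle U^m\chi,\psi\rangle\to0$ for all $\chi$ of mean zero and all $\psi$. Taking $\chi=\one_A-\mu(A)$ and $\psi=\one_{A'}$ gives mixing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take $T$ from Theorem \ref{attain}. It is mixing of all orders by Theorems \ref{mixing} and \ref{KR}. The measure $\nu$ on $X(T)$ from Section \ref{models} is then mixing of all orders, and it is nonatomic because it is not a point mass.
\end{proof}

\section{Partial rigidity under non-superlinear complexity}

In this section $X$ is a subshift and $K$ is an integer with $\liminf p(q)/q<K$.

\subsection{Cycles in Rauzy graphs}

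\begin{definition}
A length $q$ is \textbf{good} if $p(q)\leq Kq$ and $p(q+1)-p(q)\leq K-1$.
\end{definition}

\begin{lemma}[cf.\ \cite{Bos85}]
There are infinitely many good lengths.
\end{lemma}

\begin{proof}
The function $g(q)=p(q)-Kq$ is unbounded below. Given $M\geq K$, note that $g(1)\geq-M$, and let $q+1$ be the first index at which $g<-M$. Then $g(q+1)<g(q)$, which says that $p(q+1)-p(q)<K$. Also $p(q)\leq p(q+1)<K(q+1)-M\leq Kq$. Finally, $q\to\infty$ as $M\to\infty$.
\end{proof}

\begin{lemma}\label{cycles}
For each good $q$ there is a set $P_q$ of at most $4^{K-1}$ positive integers with the following property. If $x\in X$ is not eventually periodic, then
\[
x_{[i,i+q)}=x_{[i+m,i+m+q)}\qquad\text{for some $0\leq i<Kq$ and some $m\in P_q$.}
\]
\end{lemma}

\begin{proof}
In the Rauzy graph, the vertices are the words of length $q$ in $\mathcal{L}(X)$, and each word of length $q+1$ in $\mathcal{L}(X)$ is an edge from its prefix to its suffix. Every vertex $v$ has outdegree $e(v)\geq1$, and
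\[
\sum_v(e(v)-1)=p(q+1)-p(q)\leq K-1 .
\]
Call an edge \emph{branching} if it leaves a vertex with $e(v)\geq2$. Such a vertex has $e(v)\leq2(e(v)-1)$, so there are at most $2(K-1)$ branching edges.

Let $P_q$ be the set of lengths of simple directed cycles which contain a branching edge. Such a cycle is determined by its set of branching edges: starting from one of them, the next edge is always either forced or the only member of the set that leaves the current vertex. Hence $|P_q|\leq2^{2(K-1)}$.

The words $v_j=x_{[j,j+q)}$, $j\geq0$, trace a path in the graph. Let $j$ be least such that $v_j=v_i$ for some $0\leq i<j$. Then $j\leq p(q)\leq Kq$, and $v_i,\dots,v_j$ is a simple cycle. If it had no branching edge, the path could never leave it and $x$ would be eventually periodic. So $m=j-i$ lies in $P_q$.
\end{proof}

\subsection{Partial rigidity}

\begin{proof}[Proof of Theorem \ref{B}]
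Let $\mu$ be ergodic, and write $\mathrm{Fix}_m=\{x\in X:S^mx=x\}$. If $\mu(\mathrm{Fix}_m)>0$ for some $m\geq1$, then $\mu(\mathrm{Fix}_m)=1$ and $\mu$ is $1$-partially rigid along the multiples of $m$. So assume that every $\mathrm{Fix}_m$ is null. For fixed $m$, the sets $\{x:x_i=x_{i+m}\text{ for all }i\geq i_0\}$ all have the same measure, and they decrease to $\mathrm{Fix}_m$ as $i_0\to-\infty$. Thus almost no $x$ is eventually periodic.

\emph{We first find times which nearly fix a set of measure at least $\delta$.} Let
\[
F_{q,m}=\{x\in X:\ x_j=x_{j+m}\text{ for all }|j|\leq q/4\}.
\]
If $q$ is good and $x,i,m$ are as in Lemma \ref{cycles}, then $S^ux\in F_{q,m}$ whenever $i+\lfloor q/4\rfloor\leq u<i+q-\lfloor q/4\rfloor$. These are at least $q/2$ values of $u$, all in $[0,(K+1)q)$. So for almost every $x$,
\[
\sum_{m\in P_q}\ \sum_{u=0}^{(K+1)q-1}\one_{F_{q,m}}(S^ux)\geq\frac q2 .
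\]
Integrating gives $\sum_{m\in P_q}\mu(F_{q,m})\geq\frac1{2(K+1)}$. Since $|P_q|\leq4^{K-1}$, some $m_q\in P_q$ has $\mu(F_{q,m_q})\geq\delta$. For fixed $m$ the sets $F_{q,m}$ decrease to the null set $\mathrm{Fix}_m$, so $m_q\to\infty$ along good $q$.

\emph{We now pass to a limit joining.} Let $\rho_q$ be the image of $\mu$ under $x\mapsto(x,S^{m_q}x)$. Restrict to a sequence of good $q$ along which $\rho_q$ converges weak* to a measure $\rho$ on $X\times X$. Then $\rho$ is $S\times S$-invariant and its marginals are $\mu$. The clopen set $\{(x,y):x_j=y_j\text{ for all }|j|\leq M\}$ has $\rho_q$-measure at least $\delta$ once $q\geq4M$, so it has $\rho$-measure at least $\delta$. Letting $M\to\infty$, the diagonal has $\rho$-measure at least $\delta$.

The measure $\mu'(A)=\rho\{(x,x):x\in A\}$ is invariant, satisfies $\mu'\leq\mu$, and has total mass at least $\delta$. By ergodicity its density with respect to $\mu$ is constant, so $\mu'\geq\delta\mu$. For clopen $A$ we conclude that
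\[
\lim_q\mu(A\cap S^{-m_q}A)=\rho(A\times A)\geq\mu'(A)\geq\delta\mu(A).
\]
Approximating in measure by clopen sets, $\liminf_q\mu(A\cap S^{-m_q}A)\geq\delta\mu(A)$ for every measurable $A$.

Finally, a mixing measure other than a point mass is ergodic and nonatomic, so it has a set $A$ with $0<\mu(A)<\delta$. Partial rigidity would then give $\mu(A)^2\geq\delta\mu(A)$, which is false.
\end{proof}

\end{document}
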